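# Power-Law Flow Networks with Few Terminals: Approximate Reduction to Bounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flow network whose edges obey a power law with exponent $p$, and which is accessed through $k$ terminals, is considered. This is the standard steady-state model of gas and water grids. For $p\neq2$, exact replacement by a network of bounded size is impossible even for $k=3$, and Raber raised the problem of approximate replacement. It is shown here that approximate replacement is always possible. Every network is reproduced within relative error $\varepsilon$, for all terminal potentials at once, by a network with the same law and $\exp\big(O(\varepsilon^{-(k-2)/2}\log\frac1\varepsilon)\big)$ edges. For the converse, three-terminal networks are constructed which need order $\varepsilon^{-1/(1+\gamma)}/\log\frac1\varepsilon$ edges, where $\gamma=\min\{p,\frac{p}{p-1}\}<2$. This improves the known exponent $1/3$ for every $p\ne2$, and gives $2/5$ for gas. Finally, $1/3$ is shown to be the exact exponent for parallel sums of stars. The exact growth rate for general networks is not determined.

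## I. Introduction

Gas and water grids are commonly modeled as networks in which the flow on each edge is a power of the potential drop across it [1], [2]. In simulation and planning, a large part of a grid often meets the rest at only a few terminals. One would like to replace such a part by a small network that behaves in the same way.

The simplest instance is the linear resistor network. There, the star–triangle transformation and its extension, Kron reduction [3], remove all inner vertices and leave at most $\binom k2$ edges on $k$ terminals. A power-law network with two terminals is equally simple, since it acts as a single edge.

This changes with three terminals and a nonlinear law. The star–triangle rule has no local analogue [8]. Klimm, Pfetsch, Raber and Skutella [2] proved that, for the gas law, the size of an exact replacement cannot be bounded in terms of $k$. Raber [4] asked whether the same holds for all nonlinear power laws, and proposed the study of approximate equivalence. Chen [5] recently answered the first question affirmatively. For the second, Chen measured the relative error $\varepsilon$ in the boundary energy, and found parallel sums of three-arm stars that need order $\varepsilon^{-1/3}/\log\frac1\varepsilon$ edges.

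Less is known in the positive direction. A complete graph on the terminals is accurate up to a factor depending on $p$ and $k$ [6], but this factor cannot be driven to one. Parallel sums of stars can be sparsified to order $\varepsilon^{-2}$ edges, up to logarithms, using [7], as observed in [5]. We are not aware of any upper bound for general networks at small $\varepsilon$. Our aim is therefore *to bound the size of an approximately equivalent network in terms of $k$, $p$ and $\varepsilon$ only*.

The construction has three steps:

- splitting the terminals into groups whose resistance distances are comparable,
- placing each vertex at the point given by its potentials in finitely many test states, and
- discarding the graph and rebuilding it on a grid, with all edges stretched to a common length.

Stretching is needed because $p>1$: rounding the endpoints of a very short edge to a grid can multiply its expected energy by an unbounded factor. The new network is analyzed by extending grid potentials to the whole space by convolution. This smoothing idea is due to Bourgain [11] and Begun [12]; see also [13]. Describing vertices through a net of test inputs appears in work on flow sparsifiers [9], and the link between vertex sparsifiers and Lipschitz extension was developed in [10].

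Our lower bound follows the counting strategy of [5]. The gain comes from using fans, in which many weak edges share one strong path, in place of separate stars. As a second contribution, we show that this change is necessary: no parallel sum of small pieces can give an exponent above $1/3$.

Section II introduces the model, and Section III states the results. The lower bound is derived in Section IV and the upper bound in Section V. Section VI treats parallel sums of small networks, and Section VII concludes.

## II. Notation and System Model

### A. Notation

We fix $1<p<\infty$ and write $q=p/(p-1)$ and $\gamma=\min\{p,q\}$. The letter $C$ denotes a positive constant which may change from line to line. This constant, and those in $O(\cdot)$, depend only on $p$ and $k$ unless stated otherwise. We write $\operatorname{osc}f=\max f-\min f$, and $\nabla_eu=u(b)-u(a)$ for an arbitrarily oriented edge $e=ab$.

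### B. System Model: Power-Law Networks

A network $G$ is a finite connected graph with vertex set $V$, conductances $c_e>0$, and a set $T\subseteq V$ of $k$ terminals. A potential $u:V\to\mathbb R$ drives a current of magnitude $c_e|\nabla_eu|^{p-1}$ through $e$. Resistors have $p=2$, and gas pipes have $p=3/2$. For $f\in\mathbb R^T$, define

$$\|u\|_G=\Big(\sum_e c_e|\nabla_eu|^p\Big)^{1/p},\qquad N_G(f)=\min_{u|_T=f}\|u\|_G,\qquad F_G=N_G^{\,p}.$$

The minimizer is the steady state, and it conserves current at every inner vertex. The function $N_G$ is a norm on $\mathbb R^T$ modulo constants, and $F_G$ is the *boundary energy*. For $S\subseteq T$, we write $N_G^S$ for the same minimum with only the values on $S$ prescribed. The definitions also apply to disconnected graphs, which will occur as intermediate objects.

We use four standard properties.

- **(P1)** If $g$ is $L$-Lipschitz, then $\|g\circ u\|_G\le L\|u\|_G$. Hence $N_G(g\circ f)\le LN_G(f)$, and a minimizer can be taken with values in $[\min f,\max f]$.
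- **(P2)** By convexity, $\|\max(u,v)\|_G^p+\|\min(u,v)\|_G^p\le\|u\|_G^p+\|v\|_G^p$. For connected $G$ the minimizer is unique, and it is therefore monotone in $f$.
- **(P3)** $F_G$ is continuously differentiable, and its gradient is $p$ times the vector of currents injected at the terminals [5, Lemma 2.1].
- **(P4)** The dual norm of $N_G$, at a vector of terminal loads with sum zero, is the minimum of $(\sum_ec_e^{1-q}|I_e|^q)^{1/q}$ over flows $I$ that meet these loads.

Following [5], a network $H$ with the same terminals and exponent is an *$\varepsilon$-approximation* of $G$ if

$$|F_H(f)-F_G(f)|\le\varepsilon F_G(f)\qquad\text{for all }f\in\mathbb R^T .$$

Let $M_p(k,\varepsilon)$ be the supremum, over all $k$-terminal networks, of the least number of edges in an $\varepsilon$-approximation.

### C. The Resistance Metric

Define the metric $\rho(s,t)=\max\{|u(s)-u(t)|:\|u\|_G\le1\}$. The *aspect ratio* of a set of terminals is its largest distance divided by its smallest. Let $\operatorname{Lip}f$ be the Lipschitz constant of $f$ with respect to $\rho$. The following comparison is of the type given in [6].

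**Lemma 1.** $\operatorname{Lip}f\le N_G(f)\le k^2\operatorname{Lip}f$.

*Proof.* The first inequality is the definition of $\rho$. For $s,t\in T$, choose $u_{st}$ equal to $f$ at $s$ and $t$, with $\|u_{st}\|_G\le\operatorname{Lip}f$. Then $u=\max_s\min_tu_{st}$ equals $f$ on $T$, and (P2) gives $\|u\|_G^p\le k^2(\operatorname{Lip}f)^p$. ∎

## III. Summary of the Main Results

Our main result is that every power-law network has an approximate replacement of bounded size.

**Theorem 1.** For all $1<p<\infty$, $k\ge3$ and $0<\varepsilon\le1/2$,

$$M_p(k,\varepsilon)\le\exp\Big(C\,\varepsilon^{-(k-2)/2}\log\frac1\varepsilon\Big).$$

The bound does not involve the size, topology or conductances of the original network. The next theorem is the converse.

**Theorem 2.** Let $p\ne2$. For every sufficiently small $\varepsilon$, there is a planar three-terminal network with $O(\varepsilon^{-1/(1+\gamma)})$ edges, every $\varepsilon$-approximation of which has at least

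$$\frac{\varepsilon^{-1/(1+\gamma)}}{C\log(1/\varepsilon)}$$

edges. The same lower bound holds for $M_p(k,\varepsilon)$ for each $k\ge3$.

Since $\gamma<2$, this exponent exceeds the exponent $1/3$ of [5]. To explain the difference, call a three-terminal network a *$b$-bundle* if it is a union of pieces which share only terminals and have at most $b$ edges each. The networks of [5] are $3$-bundles.

**Theorem 3.** For $0<\varepsilon\le1/2$, every $b$-bundle has an $\varepsilon$-approximation with at most $C\varepsilon^{-1/3}\log\frac1\varepsilon$ edges, where $C$ depends only on $p$ and $b$.

Together with [5], this determines the answer for parallel sums of stars up to logarithmic factors. For general networks, Theorems 1 and 2 leave a gap between a polynomial and an exponential in $1/\varepsilon$, which we do not close.

**Remark 1.** An $\varepsilon$-approximation also reproduces the potentials caused by given loads. Let $f_G$ and $f_H$ be the terminal potentials under a load $\beta\ne0$, scaled so that $N_G(f_G)=1$. By (P3) and homogeneity, $N_G^*(\beta)=\beta\cdot f_G=1$ and $\beta\cdot f_H=N_H(f_H)^p=N_H^*(\beta)^q$. For small $\varepsilon$, both $\beta\cdot f_H$ and $N_G(f_H)$ are thus $1+O(\varepsilon)$. The norm $N_G$ is a quotient of a subspace of $\ell_p$, so uniform convexity gives $N_G(f_G-f_H)=O(\varepsilon^{1/\max\{2,p\}})$.

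We start with the converse.

## IV. A Lower Bound on the Network Size

We construct many networks with distinguishable responses, and then count the small networks. Throughout this section, $p\neq2$.

### A. Fan Networks

The fans have exponent $\gamma\in(1,2)$. Let $n$ be even, and let $\omega=(\omega_0,\dots,\omega_{n-1})$ be a word in $\{1,3\}^n$ with exactly $n/2$ threes. There are at least $2^n/(n+1)$ such words. Put $L_i=\omega_i/(2n)$, so that $\sum_iL_i=1$.

The fan $G_\omega$ consists of a path $v_0,\dots,v_n$ and a hub. The edge $v_iv_{i+1}$ has conductance $L_i^{1-\gamma}$. Each of $v_1,\dots,v_{n-1}$ is joined to the hub by a spoke of conductance $\alpha/n$, where $\alpha$ is a small constant. The terminals are $v_0$, the hub and $v_n$, in this order. Write

$$R_\omega(s)=F_{G_\omega}(0,s,1),\qquad 0\le s\le1 .$$

As $s$ increases, the spokes reverse their currents one after another. Each reversal leaves a trace in $R_\omega$, and the spacing of these traces reveals $\omega$. The analysis in Appendix A leads to the following lemma.

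**Lemma 2.** There is $\alpha\in(0,1/2)$, depending only on $\gamma$, such that for all large even $n$ and all words $\omega\ne\tilde\omega$,

$$\max_{0\le s\le1}|R_\omega(s)-R_{\tilde\omega}(s)|\ge n^{-1-\gamma}/C .$$

We fix this $\alpha$. The fans satisfy, uniformly in $n$ and $\omega$,

$$C^{-1}\operatorname{osc}f\le N_{G_\omega}(f)\le C\operatorname{osc}f. \tag{1}$$

For the upper bound, interpolate along the path with increments proportional to $L_i$. For the lower bound, let $\|u\|_{G_\omega}\le1$. Hölder's inequality bounds the total variation of $u$ along the path by $1$, and some spoke has a drop of at most $(2/\alpha)^{1/\gamma}$.

### B. Case $p>2$

If $p<2$, then $\gamma=p$ and we set $K_\omega=G_\omega$. If $p>2$, then $\gamma=q$ and we pass to the planar dual.

A flow on $G_\omega$ which is conserved at the inner vertices is specified by its path currents $J_0,\dots,J_{n-1}$. The spoke currents are then $J_{i-1}-J_i$, and the loads are $(-J_0,\,J_0-J_{n-1},\,J_{n-1})$. Since $(\gamma-1)(p-1)=1$, property (P4) shows that the $p$-th power of the dual norm of $N_{G_\omega}$ is the minimum of

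$$\sum_{i=0}^{n-1}L_i|J_i|^p+(n/\alpha)^{p-1}\sum_{i=1}^{n-1}|J_i-J_{i-1}|^p$$

with $J_0$ and $J_{n-1}$ prescribed. This is the energy of another fan $K_\omega$, with exponent $p$, path potentials $J_i$ and hub potential $0$. Thus $N_{K_\omega}$ is the dual norm of $N_{G_\omega}$ under a fixed linear change of coordinates.

In both cases, $K_\omega$ has $2n-1$ edges and satisfies (1). Two norms agree within a given factor exactly when their duals do. Hence

$$\max_{f\in[0,1]^3}|N_{K_\omega}(f)-N_{K_{\tilde\omega}}(f)|\ge n^{-1-\gamma}/C\qquad(\omega\ne\tilde\omega). \tag{2}$$

Indeed, if the left side equals a small number $\zeta$, then by (1) the two norms agree within a factor $1+C\zeta$. This gives $|R_\omega-R_{\tilde\omega}|\le C\zeta$, and Lemma 2 applies.

### C. Counting Small Networks

The next lemma is a variant of [5, Lemma 2.2], and is proved in Appendix B.

**Lemma 3.** Let $U\ge1$, $M\ge1$ and $0<\delta\le1/2$. There is a list of at most $\exp(CM\log(M/\delta))$ functions, with $C=C(p,U)$, having the following property. If a three-terminal network $H$ has at most $M$ edges and $N_H\le U$ on $[0,1]^3$, then $N_H$ is within $(U+1)\delta$ of a listed function on $[0,1]^3$.

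Let $M\le2n$ be the least number such that every $K_\omega$ has an $\varepsilon$-approximation with at most $M$ edges. By (1), Lemma 3 applies with a constant $U$ and $\delta=\varepsilon$. Each $N_{K_\omega}$ is therefore within $C\varepsilon$ of a listed function.

Choose $n$ to be a sufficiently small constant multiple of $\varepsilon^{-1/(1+\gamma)}$, rounded to an even integer. By (2), distinct words then receive distinct functions. Consequently,

$$\frac{2^n}{n+1}\le\exp\Big(CM\log\frac{2n}{\varepsilon}\Big),$$

which gives $M\ge n/(C\log\frac1\varepsilon)$.

For $k>3$, attach $k-3$ further terminals by pendant edges. Minimizing over their potentials turns an $\varepsilon$-approximation of the larger network into one of $K_\omega$. This proves Theorem 2.

## V. An Achievable Network Size

We first treat terminals whose distances are comparable, and then reduce the general case to this one. In this section, $|\cdot|$ on $\mathbb R^m$ is the maximum norm.

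### A. Case of Bounded Aspect Ratio

Multiplying all conductances by a constant, we may assume that $\sigma\le\rho(s,t)\le1$ for distinct terminals, where $1/\sigma$ is the aspect ratio. Fix an accuracy $0<\theta\le1/4$ and a terminal $t_0$. We normalize terminal vectors by $f(t_0)=0$, and denote the unit ball of $N_G$ by $B$.

#### 1) Test states

A convex body in the Euclidean unit ball of $\mathbb R^d$ is within Hausdorff distance $\theta$ of the convex hull of $O_d(\theta^{-(d-1)/2})$ of its points [14]. Apply this with $d=k-1$, after putting $B$ in John's position. We obtain $f^1,\dots,f^m\in B$ with

$$m\le C\theta^{-(k-2)/2},\qquad(1-\theta)B\subseteq\operatorname{conv}\{f^1,\dots,f^m\}. \tag{3}$$

Let $u^j$ be the steady state for $f^j$. Place each vertex $a$ at

$$x(a)=(u^1(a),\dots,u^m(a)),$$

and put $v_e=x(b)-x(a)$ for $e=ab$. By (P1), all positions lie in $[-1,1]^m$. Moreover,

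$$\sum_ec_e|v_{e,j}|^p\le1\ \ \text{for each }j,\qquad\sum_ec_e|v_e|^p\le m. \tag{4}$$

By (3), distinct terminals satisfy $|x(s)-x(t)|\ge(1-\theta)\rho(s,t)\ge\sigma/2$.

#### 2) The new network

Fix a $C^2$ probability density $\xi$ on $\mathbb R$ supported in $[-1,1]$, and let $K=\max\{1,\|\xi''\|_1,\|\xi'\|_1^2\}$. We use a smoothing radius $\eta$, an edge length $\ell$ and a grid spacing $\delta$, given by

$$\eta=\frac{\theta\sigma}{8k^3},\qquad\ell=\frac{\theta\eta^2}{Km^3},\qquad\delta=\frac{\theta\ell}{m}. \tag{5}$$

Let $Z\in\mathbb R^m$ be $\eta$ times a vector of independent variables with density $\xi$. Its density $\Xi$ satisfies

$$\|\partial_\nu^2\,\Xi\|_{L^1}\le Km^2/\eta^2\qquad(|\nu|\le1), \tag{6}$$

since each of the $m^2$ second partial derivatives has $L^1$ norm at most $K/\eta^2$. Let $\pi$ denote coordinatewise rounding to the nearest point of $\delta\mathbb Z^m$.

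The vertices of $H$ are the points of $\delta\mathbb Z^m\cap[-3,3]^m$. All points within distance $2\eta$ of $x(t)$ are merged into the terminal $t$. These sets are nonempty, and they are disjoint since $4\eta<\sigma/2$.

For each edge $e=ab$ with $v_e\ne0$, define

$$\nu_e=v_e/|v_e|,\qquad P_e=x(a)+Uv_e+Z,$$

where $U$ is uniform on $[0,1]$ and independent of $Z$. For each pair of grid points $y,y'$, insert an edge of conductance

$$c_e\,(|v_e|/\ell)^p\,\Pr\big[\pi(P_e)=y,\ \pi(P_e+\ell\nu_e)=y'\big].$$

Combine parallel edges, and discard loops and edges of zero conductance. Every potential $w$ on $H$ then satisfies

$$\|w\|_H^p=\sum_ec_e\Big(\frac{|v_e|}{\ell}\Big)^p\,\mathbb E\big|w(\pi(P_e+\ell\nu_e))-w(\pi(P_e))\big|^p. \tag{7}$$

The network $H$ has at most $(7/\delta)^{2m}$ edges. It remains to compare $N_H$ with $N_G$.

#### 3) Upper bound on $N_H$

Let $g_j(0)=0$, and let $g_j$ have slope $0$ on the intervals $[f^j(t)-2\eta,\,f^j(t)+2\eta]$, $t\in T$, and slope $1$ elsewhere. Then $g_j$ is $1$-Lipschitz and $|g_j(r)-r|\le4k\eta$.

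The function $w(y)=g_j(y_j)$ is constant on each merged set. It is therefore a potential on $H$, with terminal values $\tilde f^j=g_j\circ f^j$. Each difference in (7) is at most $\ell|\nu_{e,j}|+\delta$. Minkowski's inequality, (4) and (5) give

$$N_H(\tilde f^j)\le\Big(\sum_ec_e\big(|v_{e,j}|+|v_e|\delta/\ell\big)^p\Big)^{1/p}\le1+\frac{m\delta}{\ell}=1+\theta .$$

By Lemma 1, $N_G(\tilde f^j-f^j)\le8k^3\eta/\sigma=\theta$. Comparing support functions in (3), we find that the convex hull of the $\tilde f^j$ contains $(1-2\theta)B$. Since $N_H$ is convex and homogeneous,

$$N_H\le\frac{1+\theta}{1-2\theta}\,N_G\le(1+6\theta)N_G .$$

#### 4) Lower bound on $N_H$

Let $N_G(f)=1$, so that $|f(t)|\le1$ on $T$. Choose a minimizer $w$ for $f$ on $H$ with $|w|\le1$, and extend it by zero to the rest of $\delta\mathbb Z^m$. Define

$$W(y)=\mathbb E\,w(\pi(y+Z)),\qquad y\in\mathbb R^m .$$

The point $\pi(x(t)+Z)$ always lies in the set merged into $t$. Hence $W(x(t))=f(t)$, and $W\circ x$ is a potential on $G$ with terminal values $f$.

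By (6), $W$ is $C^2$ and $|\partial_\nu^2W|\le Km^2/\eta^2$ for $|\nu|\le1$. Taylor's formula and (5) yield

$$\Big|\partial_\nu W(y)-\frac{W(y+\ell\nu)-W(y)}{\ell}\Big|\le\frac{K\ell m^2}{\eta^2}=\frac\theta m .$$

Integrating along the segment from $x(a)$ to $x(b)$, we obtain

$$|\nabla_e(W\circ x)|\le\frac{|v_e|}{\ell}\,\mathbb E\big|w(\pi(P_e+\ell\nu_e))-w(\pi(P_e))\big|+\frac\theta m|v_e| .$$

If $v_e=0$, the left side vanishes. Jensen's and Minkowski's inequalities, with (4) and (7), now give

$$1=N_G(f)\le\|W\circ x\|_G\le\|w\|_H+\theta=N_H(f)+\theta .$$

In particular, all terminals lie in one component of $H$, and the other components can be dropped. Substituting (3) and (5) into the edge count leads to the following proposition.

**Proposition 1.** If the terminals of $G$ have aspect ratio at most $1/\sigma$, then for $0<\theta\le1/4$ there is a network $H$ with

$$(1-\theta)N_G\le N_H\le(1+6\theta)N_G$$

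and at most $\exp\big(C\theta^{-(k-2)/2}\log\frac1{\theta\sigma}\big)$ edges.

### B. General Case

To remove the dependence on $\sigma$, we show that tight clusters of terminals decouple from the rest. The following lemma is proved in Appendix C.

**Lemma 4.** Partition $T$ into classes $A_1,\dots,A_h$, choose $a_i\in A_i$, and let $A_0=\{a_1,\dots,a_h\}$. Suppose that, for some $d,\tau>0$, distances within each class are at most $d$ and distances between classes are at least $d/\tau$. Then

$$\Big|\Big(\sum_{i=0}^hN_G^{A_i}(f)^p\Big)^{1/p}-N_G(f)\Big|\le4k^4\tau\,N_G(f)\qquad\text{for all }f .$$

Fix $\tau\le1/(8k^4)$, and suppose that $T$ has aspect ratio greater than $\tau^{-k^2}$. There are fewer than $k^2$ distinct distances, so two consecutive values $d<d'$ satisfy $d'>d/\tau$. Since $2d<d'$, the relation $\rho\le d$ is an equivalence relation on $T$, and Lemma 4 applies to its classes.

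Each resulting set $A_0,\dots,A_h$ is smaller than $T$, and $\sum_i(|A_i|-1)=k-1$. We discard singletons and repeat the step on any set whose aspect ratio is still too large. After at most $k-2$ steps, we have at most $k-1$ sets $S\subseteq T$, each of aspect ratio at most $\tau^{-k^2}$, such that

$$\Big(\sum_SN_G^S(f)^p\Big)^{1/p}=(1+O(\tau))\,N_G(f). \tag{8}$$

Apply Proposition 1 to $G$ with terminal set $S$, for each $S$, using $\sigma=\tau^{k^2}$. Join the resulting networks at their common terminals and keep their inner vertices distinct, so that their boundary energies add. With $\theta=\tau=\varepsilon/C$, the result is an $\varepsilon$-approximation of $G$ of the stated size. This proves Theorem 1.

**Remark 2.** Once (8) is known, the finiteness of $M_p(k,\varepsilon)$ also follows by compactness, but with no bound and no construction. The construction above needs only the terminal distances, the test vectors and their steady states.

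## VI. Special Cases

We now consider bundles, and then specialize to the stars of [5] and to gas networks. Constants in this section may also depend on $b$.

### A. Bundles of Small Networks

Every nonconstant $f\in\mathbb R^3$ can be brought to the form $(0,s,1)$ with $0\le s\le1/2$ by an affine change of values and one of the six orderings of the terminals. Fix an ordering, and write $R(s)=F(0,s,1)$.

For $0<\sigma\le1/2$, property (P1) gives

$$R(s')\le2^pR(s)\qquad(s,s'\in[\sigma/2,\sigma]), \tag{9}$$

because the piecewise linear map taking $(0,s,1)$ to $(0,s',1)$ is $2$-Lipschitz.

**Lemma 5.** For a possibly disconnected network with at most $b$ edges, $R'$ is Lipschitz on $(\sigma/2,\sigma)$. Its derivative $R''$ has a version with total variation at most $CR(\sigma)/\sigma^2$ on this interval.

*Proof.* Let $u$ be a $[0,1]$-valued minimizer for $(0,s,1)$, and put $g(r)=\min\{r/s,(1-r)/(1-s)\}$. The potentials $u\pm h\,g\circ u$ have terminal values $(0,s\pm h,1)$. Their drops are $(1\pm h\lambda_e)\nabla_eu$ with $|\lambda_e|\le1/s$. Hence, for $0<h\le s/2$,

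$$0\le R(s+h)-2R(s)+R(s-h)\le C(h/s)^2R(s).$$

Together with (9), this shows that $R'$ is Lipschitz and that $0\le R''\le CR(\sigma)/\sigma^2$ almost everywhere on $(\sigma/2,\sigma)$.

For a fixed graph, $R$ is definable in the real exponential field as a function of $s$ and the conductances. This structure is o-minimal [15]. In a definable family of functions on an interval, each member is $C^2$ with monotone second derivative on the intervals left after removing a uniformly bounded number of points [16, Chs. 3 and 7]. Only finitely many graphs have at most $b$ edges, so this number is at most $C$. Each interval and each removed point contributes at most $\sup R''$ to the variation. ∎

Let $G$ be a $b$-bundle with pieces $G_i$, so that $R=\sum_iR_i$. Take $\tau=\varepsilon/C$ in Section V-B. If the aspect ratio of $G$ exceeds $\tau^{-9}$, then (8) involves two pairs of terminals, and two edges give an $\varepsilon$-approximation.

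Otherwise, Lemma 1 gives $N_G(0,1,0)\le C\varepsilon^{-9}N_G(0,0,1)$. The triangle inequality then shows that

$$N_G(0,s,1)=(1+O(\varepsilon))\,N_G(0,0,1)\qquad(s\le\varepsilon^{10}). \tag{10}$$

The range $\varepsilon^{10}\le s\le1/2$ is covered by $O(\log\frac1\varepsilon)$ intervals $[\sigma/2,\sigma]$. On such an interval, let $\mu_i$ be the variation measure of $R_i''$, and let $\mu=\sum_i\mu_i$. By Lemma 5, $\mu$ has mass at most $CR(\sigma)/\sigma^2$.

Put $n=\lceil\varepsilon^{-1/3}\rceil$. Cut the interval at equally spaced points and at the quantiles of $\mu$. This gives at most $2n$ open intervals $J$ with

$$|J|\le\sigma/n,\qquad\mu(J)\le\frac{CR(\sigma)}{n\sigma^2}.$$

On the closure of $J$, the function $R_i$ differs from its one-sided quadratic Taylor polynomial at the left endpoint by at most $|J|^2\mu_i(J)$.

Associate with $G_i$ a vector that lists the three Taylor coefficients and $\mu_i(J)$, for every $J$ and every ordering. Append the energies of the three terminal indicator vectors. These vectors have dimension $D=O(n\log\frac1\varepsilon)$. By Carathéodory's theorem for cones, their sum is a nonnegative combination of at most $D$ of them.

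Multiply the conductances of the selected pieces by these coefficients, delete the other pieces, and call the result $H$. On each $J$, the summed Taylor polynomials of $G$ and $H$ coincide, and so do their summed variation masses. Therefore, by (9),

$$|F_H(0,s,1)-R(s)|\le2|J|^2\mu(J)\le Cn^{-3}R(s)\le C\varepsilon R(s).$$

The indicator energies are preserved, so (10) holds for $H$ as well and covers the remaining $s$. The network $H$ has at most $bD$ edges. Replacing $\varepsilon$ by $\varepsilon/C$ proves Theorem 3.

### B. Stars and Gas Networks

Chen [5] defines $M_p^\star(\varepsilon)$ as the worst-case size of an $\varepsilon$-approximation over all positive weightings of the graphs $K_{3,N}$. Theorem 1.2 of [5] gives the left inequality below, and Theorem 3 with $b=3$ gives the right one.

**Corollary 1.** For $p\ne2$ and all small $\varepsilon$,

$$\frac{\varepsilon^{-1/3}}{C\log(1/\varepsilon)}\le M_p^\star(\varepsilon)\le C\varepsilon^{-1/3}\log\frac1\varepsilon .$$

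For gas networks, $\gamma=3/2$. Parallel sums of stars thus have exponent exactly $1/3$, while general three-terminal networks have exponent at least $2/5$. This separation has a structural consequence.

**Corollary 2.** For each $p\ne2$ and each $b$, some fan cannot be approximated arbitrarily well by $b$-bundles, however many pieces are used.

*Proof.* Otherwise, Theorem 3 would give every fan an $\varepsilon$-approximation with $O(\varepsilon^{-1/3}\log\frac1\varepsilon)$ edges. This contradicts Theorem 2. ∎

## VII. Conclusion

We have shown that every power-law network can be replaced, within any prescribed relative error, by a network whose size depends only on the error, the exponent and the number of terminals. The replacement is built on a grid in a space of test potentials. We have also raised the three-terminal lower bound from exponent $1/3$ to $1/(1+\gamma)$, and shown that $1/3$ is exact for parallel sums of stars.

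The main question left open is whether $M_p(3,\varepsilon)$ is polynomial in $1/\varepsilon$. Our upper bound is exponential because the grid has one dimension per test state. On the other hand, planar norms have metric entropy of order $\varepsilon^{-1/2}$ [17], so a counting argument like that of Section IV cannot give an exponent above $1/2$. Closing the gap therefore needs either a smaller vertex set or a different kind of converse.

## Appendix A: Separation of Fan Responses

We prove Lemma 2. Let $r=\kappa/n$ with $0<\kappa\le1/100$. All constants below depend only on $\gamma$, and not on $\alpha$, $\kappa$, $n$ or $\omega$. We take $\alpha$ small and $n$ large in terms of $\kappa$.

Put $\varphi(x)=\operatorname{sgn}(x)|x|^{\gamma-1}$ and $\psi=\varphi^{-1}$. Let $u_i(s)$ be the potential of $v_i$ under $(0,s,1)$, and define

$$g_i(s)=s-u_i(s),\qquad I_i(s)=\frac\alpha n\varphi(g_i(s)),\qquad1\le i\le n-1 .$$

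Then $\|I\|_1\le\alpha$, and (P3) gives $R_\omega'=\gamma\sum_iI_i$. By (P2) and invariance under adding constants,

$$0\le g_i(s+h)-g_i(s)\le h\qquad(h\ge0). \tag{11}$$

### A. The Path

The path currents are $J_i=J_0-\sum_{l\le i}I_l$. They satisfy

$$u_{i+1}-u_i=L_i\psi(J_i),\qquad\sum_iL_i\psi(J_i)=1 .$$

These equations define $u=\Phi(I)$ whenever $\|I\|_1\le1/2$. The $J_i$ differ pairwise by at most $\|I\|_1$, and $\min J_i\le1\le\max J_i$. Hence $|J_i-1|\le\|I\|_1$, and

$$u_{i+1}-u_i=L_i(1+O(\alpha)). \tag{12}$$

On $[1/2,3/2]$, the functions $\psi'$, $1/\psi'$ and $\psi''$ are bounded. Differentiating the equations twice in a direction $a$, and using $\sum_iL_i=1$, gives

$$\|D\Phi[a]\|_\infty\le C\|a\|_1,\qquad\|D^2\Phi[a,a]\|_\infty\le C\|a\|_1^2. \tag{13}$$

### B. The Reversal Points

For $0<h\le1$, the function $x\mapsto\varphi(x+h)-\varphi(x)$ is nonnegative and unimodal. Its maximum is at most $2h^{\gamma-1}$, and its integral over $[-1,1]$ is at most $3h$. By (12), the points $g_i(s)\in[-1,1]$ are spaced at least $1/(3n)$ apart. Using (11), we obtain

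$$\|I(s+h)-I(s)\|_1\le C\alpha\big(h+h^{\gamma-1}/n\big).$$

Now $h^{\gamma-1}/n\le h+n^{-1/(2-\gamma)}\le h+r$ for large $n$, since $\gamma>1$. With (13), this yields

$$\|I(s)-I(s')\|_1+\|u(s)-u(s')\|_\infty\le C\alpha(|s-s'|+r). \tag{14}$$

Since $g_i(0)<0<g_i(1)$, we can choose $s_i\in(0,1)$ with $g_i(s_i)=0$. Set $s_0=0$ and $s_n=1$. By (14),

$$g_i(t)=t-s_i+O\big(\alpha(|t-s_i|+r)\big). \tag{15}$$

Applying (15) to $g_{i+1}(s_i)$ and comparing with (12) gives $s_{i+1}-s_i=L_i(1+O(\alpha))$. For the first and last gaps, this follows from (12) directly. Thus, for small $\alpha$,

$$0.9L_i\le s_{i+1}-s_i\le1.1L_i\qquad(0\le i<n). \tag{16}$$

### C. Detecting the Reversals

Write $\Delta a(t)=a(t+r)-2a(t)+a(t-r)$. Call $j\in\{1,\dots,n-1\}$ *far* from $t$ if $|t-s_j|\ge1/(20n)$. By (16), at most one index is not far. Let $X(t)$ be the sum of $|\Delta I_j(t)|$ over the far indices. Let $Y(t)$ be the corresponding term for the remaining index, or zero if there is none.

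For far $j$, (15) shows that $g_j$ keeps its sign on $[t-r,t+r]$ and has magnitude at least $|t-s_j|/2$ there. Taylor's formula and (11) give

$$|\Delta I_j(t)|\le\frac{C\alpha}{n}\Big(|t-s_j|^{\gamma-2}\,\|\Delta u(t)\|_\infty+|t-s_j|^{\gamma-3}r^2\Big).$$

Because $1<\gamma<2$, the two powers sum over far $j$ to $O(n)$ and $O(n^{3-\gamma})$, respectively. Also, (13) and (14) give $\|\Delta u\|_\infty\le C(X+Y)+C\alpha^2r^2$. For small $\alpha$, we can absorb the term in $X$ and conclude that

$$X\le C\alpha Y+C\alpha\kappa^2n^{-\gamma}. \tag{17}$$

Consider the third difference

$$D_\omega(s)=R_\omega(s+2r)-3R_\omega(s+r)+3R_\omega(s)-R_\omega(s-r)=\gamma\int_s^{s+r}\sum_j\Delta I_j(t)\,dt ,$$

defined when $[s-r,s+2r]\subset(0,1)$. Put $\Lambda=\alpha\kappa^\gamma n^{-1-\gamma}$.

If $s$ is at distance at least $1/(10n)$ from all of $s_1,\dots,s_{n-1}$, then $Y=0$ on $[s,s+r]$. By (17),

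$$|D_\omega(s)|\le C\kappa^{3-\gamma}\Lambda. \tag{18}$$

If $s=s_i$, then $i$ is the only index that is not far on $[s,s+r]$. By (15) and the Hölder continuity of $\varphi$,

$$I_i(t)=\frac\alpha n\Big(\varphi(t-s_i)+O\big((\alpha r)^{\gamma-1}\big)\Big)\qquad(|t-s_i|\le2r).$$

In particular, $Y\le C\alpha r^{\gamma-1}/n$. The third difference of $|t|^\gamma$ at $0$ is $(2^\gamma-4)r^\gamma$. Together with (17), this gives

$$D_\omega(s_i)=\Lambda\big(2^\gamma-4+O(\alpha^{\gamma-1}+\kappa^{3-\gamma})\big). \tag{19}$$

Let $\beta=4-2^\gamma>0$. Fix $\alpha$ and $\kappa$ so small that (18) is at most $\beta\Lambda/4$, and (19) is at least $3\beta\Lambda/4$ in magnitude.

Suppose that $|R_\omega-R_{\tilde\omega}|<\beta\Lambda/16$ on $[0,1]$. Then $|D_\omega-D_{\tilde\omega}|<\beta\Lambda/2$. By (18) and (19), every reversal point $s_i$ of $\omega$ is within $0.1/n$ of a reversal point of $\tilde\omega$.

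By (16), consecutive reversal points are at least $0.45/n$ apart. The matching is therefore injective and order preserving, so it pairs $s_i$ with $\tilde s_i$. Corresponding gaps then differ by at most $0.2/n$. But a gap is at most $0.55/n$ when its letter is $1$, and at least $1.35/n$ when its letter is $3$. Hence $\omega=\tilde\omega$, which proves Lemma 2. ∎

## Appendix B: Covering the Small Networks

We prove Lemma 3. Form $H'$ from $H$ by capping all conductances at $(UM/\delta)^p$. Then $N_{H'}\le N_H$.

For $f\in[0,1]^3$, let $u$ be a $[0,1]$-valued minimizer on $H'$. Since $\|u\|_{H'}\le U$, each capped edge spans a potential interval of length at most $\delta/M$. Let $g(0)=0$, with slope $0$ on these intervals and slope $1$ elsewhere. Then $g\circ u$ has no drop on the capped edges, and $f-g\circ f\in[0,\delta]^3$. Therefore,

$$N_H(f)\le\|g\circ u\|_H+N_H(f-g\circ f)\le N_{H'}(f)+U\delta .$$

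Next, round each conductance of $H'$ down to a multiple of $\delta^p/M$. This changes the energy of a $[0,1]$-valued potential by at most $\delta^p$, and hence changes $N_{H'}$ by at most $\delta$.

Allowing zero conductances, the result is described by $M$ pairs of endpoints among $2M+3$ labeled vertices. Each edge has one of at most $1+U^pM^{p+1}\delta^{-2p}$ conductances. The number of such descriptions is at most $\exp(CM\log(M/\delta))$. ∎

## Appendix C: Splitting the Terminal Set

We prove Lemma 4. Assume $N_G(f)=1$, and let $\tilde N=(\sum_{i=0}^hN_G^{A_i}(f)^p)^{1/p}$.

By Lemma 1 and (P1), for $1\le i\le h$ there is $\psi_i:V\to[0,1]$ which equals $1$ on $A_i$ and $0$ on $T\setminus A_i$, with $\|\psi_i\|_G\le k^2\tau/d$. Define

$$\chi_i=2d\,\max\Big\{0,\ \psi_i-\sum_{l\ne i}\psi_l\Big\}.$$

These functions have disjoint supports. Each $\chi_i$ equals $2d$ on $A_i$ and $0$ on the other classes, and $\sum_i\|\chi_i\|_G\le2k^4\tau$.

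Write $[z]_a=\max\{-a,\min\{z,a\}\}$. For any potential $z$ and any edge $e$,

$$\nabla_e[z]_{\chi_i}=\lambda\nabla_ez+\zeta,\qquad0\le\lambda\le1,\quad|\zeta|\le|\nabla_e\chi_i|. \tag{20}$$

This holds because $[z]_a$ is nondecreasing and $1$-Lipschitz in $z$, and $1$-Lipschitz in $a$. If $\chi_i$ vanishes at an endpoint of $e$, we may take $\lambda=0$.

*Gluing.* Let $u_i$ be the minimizer for $N_G^{A_i}(f)$, so that $\|u_i\|_G\le1$. Starting from $w_0=u_0$, put

$$w_i=w_{i-1}+[u_i-w_{i-1}]_{\chi_i},\qquad1\le i\le h .$$

On $A_i$, we have $w_{i-1}=u_0$, and both $u_0$ and $u_i=f$ are within $d$ of $f(a_i)$. Hence $w_i=f$ on $A_i$, and later steps leave these values unchanged. By (20) and induction,

$$|\nabla_ew_h|\le\max_{0\le i\le h}|\nabla_eu_i|+\sum_{i=1}^h|\nabla_e\chi_i| .$$

Minkowski's inequality gives $1\le\|w_h\|_G\le\tilde N+2k^4\tau$.

*Splitting.* Let $u$ be the minimizer for $N_G(f)$, and put

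$$z_i=[u-f(a_i)]_{\chi_i}\quad(1\le i\le h),\qquad z_0=u-\sum_{i=1}^hz_i .$$

Then $z_i=f-f(a_i)$ on $A_i$, and $z_0=f$ on $A_0$. Since the supports are disjoint, on each edge at most one index $i$ needs $\lambda\ne0$ in (20). It follows that

$$\sum_{i=0}^h|\nabla_ez_i|\le|\nabla_eu|+2\sum_{i=1}^h|\nabla_e\chi_i| .$$

Consequently, $\tilde N\le(\sum_{i=0}^h\|z_i\|_G^p)^{1/p}\le1+4k^4\tau$. ∎

## References

[1] G. Birkhoff and J. B. Diaz, "Non-linear network problems," *Quart. Appl. Math.*, vol. 13, pp. 431–443, 1956.

[2] M. Klimm, M. E. Pfetsch, R. Raber, and M. Skutella, "Reduction of potential-based flow networks," *Math. Oper. Res.*, vol. 48, pp. 2287–2303, 2023.

[3] F. Dörfler and F. Bullo, "Kron reduction of graphs with applications to electrical networks," *IEEE Trans. Circuits Syst. I*, vol. 60, 2013.

[4] R. Raber, doctoral thesis, Technische Universität Berlin, Sec. 4.4, as reported in [5, Sec. 1].

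[5] Y. Chen, "Exact incompressibility and an approximation lower bound for three-terminal power-law networks," arXiv:2612.22878, 2026.

[6] S. Cao, Q. Gu, and H. Qiu, "$p$-energies on p.c.f. self-similar sets," *Adv. Math.*, vol. 405, 2022.

[7] A. Jambulapati, J. R. Lee, Y. P. Liu, and A. Sidford, "Sparsifying sums of norms," in *Proc. FOCS*, 2023.

[8] L. Kalman and R. Krauthgamer, "Flow metrics on graphs," arXiv:2112.06916, 2021.

[9] A. Andoni, A. Gupta, and R. Krauthgamer, "Towards $(1+\varepsilon)$-approximate flow sparsifiers," in *Proc. SODA*, pp. 279–293, 2014.

[10] K. Makarychev and Y. Makarychev, "Metric extension operators, vertex sparsifiers and Lipschitz extendability," arXiv:1006.4607, 2010.

[11] J. Bourgain, "Remarks on the extension of Lipschitz maps defined on discrete sets and uniform homeomorphisms," *Lecture Notes in Math.*, vol. 1267, pp. 157–167, 1987.

[12] B. Begun, "A remark on almost extensions of Lipschitz functions," *Israel J. Math.*, vol. 109, pp. 151–155, 1999.

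[13] O. Giladi, A. Naor, and G. Schechtman, "Bourgain's discretization theorem," arXiv:1110.5368, 2011.

[14] E. M. Bronshtein and L. D. Ivanov, "The approximation of convex sets by polyhedra," *Siberian Math. J.*, vol. 16, 1975.

[15] A. J. Wilkie, "Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function," *J. Amer. Math. Soc.*, vol. 9, 1996.

[16] L. van den Dries, *Tame Topology and O-minimal Structures*. Cambridge Univ. Press, 1998.

[17] E. M. Bronshtein, "$\varepsilon$-entropy of convex sets and functions," *Siberian Math. J.*, vol. 17, 1976.
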